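# The recognition problem for right-angled Coxeter and Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm decides whether a finitely presented group is a right-angled Coxeter group, even when it is given a solution to the word problem. Finite quotients do not recognize these groups either: some right-angled Coxeter group has the same profinite completion as a finitely presented subgroup that is not a Coxeter group. Both results have analogues for right-angled Artin groups. On the other hand, recognition of right-angled Coxeter groups becomes decidable once the images of the involutions in the abelianization are also given.

## 1. Introduction

We write RACG and RAAG for finitely generated right-angled Coxeter and Artin groups.

Cunningham, Eisenberg, Piggott and Ruane [CEPR] asked how to determine whether a given group is a RACG. Their procedure starts from the conjugacy classes of involutions, and it may return "Unknown".

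From a presentation alone, recognition is impossible by the Adian–Rabin theorem. Bridson [B20] proved that RAAGs cannot be recognized even among groups presented by commutators. Neither result supplies a solution to the word problem. The substantive question is therefore recognition *modulo the word problem*, where the input is a finite presentation together with a program solving its word problem. In this sense one can recognize free groups and limit groups [GW], and closed geometric 3-manifold groups [GMW]. To my knowledge the question was open for RACGs and RAAGs. The closest negative result is that the isomorphism problem for finitely presented subgroups of some RAAG is unsolvable [B13].

**Theorem A.** *There is no algorithm that, given a finite presentation of a group and a solution to its word problem, decides whether the group is a RACG. This remains true if the input includes an embedding of the group in a RACG. The same statements hold for RAAGs.*

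One can also try to recognize a group from its finite quotients. These distinguish RACGs from one another, and RAAGs from one another [KW]. They distinguish RACGs among Coxeter groups [CHMV] and RAAGs among Artin groups [Li]. They fail to do so among finitely generated residually finite groups [PT, CHMV]. Corson, Hughes, Möller and Varghese ask whether every Coxeter group is profinitely rigid relative to *finitely presented* groups [CHMV, §1]. The answer is no.

**Theorem B.** *There are a RACG $W$ and a finitely presented subgroup $P^\circ<W$ of infinite index such that the inclusion induces an isomorphism of profinite completions, but $P^\circ$ is not isomorphic to a Coxeter group. There is also such a pair in which $W$ is a RAAG and $P^\circ$ is not isomorphic to a RAAG.*

Finally, locating the involutions is the only obstacle to recognizing RACGs. Once the first step of the procedure of [CEPR] is granted, the answer "Unknown" can be removed.

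**Theorem C.** *There is an algorithm whose input is a finite presentation of a group $\Gamma$, a solution to its word problem, and the set of images in $\Gamma^{\rm ab}$ of the involutions of $\Gamma$. It decides whether $\Gamma$ is a RACG and, if so, finds a right-angled Coxeter presentation.*

Theorem A uses the highly transitive actions constructed in the recent preprint [OAI] on the Boone–Higman conjecture. The statement needed is given in §4. Theorems B and C do not depend on that preprint.

**Method.** Bridson and Grunewald [BG] obtained finitely presented examples for other ambient groups by combining the Rips construction [Ri] with fibre products. We give a Rips construction for finite-index subgroups of virtually right-angled groups (§3). The resulting fibre product lies in a proper subgroup of finite index, so finite quotients detect it. We remove this defect by adjoining finite groups of conditional permutations (§5), and we prove that it has been removed by untwisting a cocycle (§6). The use of commuting elements there is inspired by Popa's cocycle superrigidity arguments [Po].

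## 2. Tools

We treat the Coxeter and Artin cases together. Relations written $(v^2=1)$ are imposed only in the Coxeter case. Homology has integer coefficients unless stated otherwise.

### Virtually right-angled groups

Let $F$ be a finite group and $\Delta$ a finite graph, and choose a subgroup $F_v\le F$ for each vertex $v$. Put
$$G=\langle F,\ V(\Delta)\mid [v,F_v]=1,\ \ [v,v']=1\text{ for edges }vv',\ \ (v^2=1)\rangle. \tag{2.1}$$
Comparing presentations gives $G=W\rtimes F$. Here $W$ is the RACG, respectively RAAG, whose graph has vertices $(fF_v,v)$ and edges $\{(fF_v,v),(fF_{v'},v')\}$, for $f\in F$ and edges $vv'$ of $\Delta$. Its standard generators are the elements $fvf^{-1}$.

### Finiteness of actions

Call an action *cofinite* if it has finitely many orbits. A cofinite action has *type $F_1$* if its stabilizers are finitely generated, and *type $F_2$* if they are finitely presented.

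**Lemma 2.1.** *Let $\Gamma$ act on $\Omega$ with type $F_2$.*

1. *If $B\le\Gamma$ acts with type $F_1$ and a permutation $h$ of $\Omega$ commutes with $B$, then $\langle\Gamma,h\mid[h,B]=1\rangle$ acts with type $F_2$.*
2. *If $r\in\Gamma$ acts trivially and its centralizer is cofinite, then $\Gamma/\langle\!\langle r\rangle\!\rangle$ acts with type $F_2$.*

*Proof.* (1) A point stabilizer acts on the Bass–Serre tree with finite quotient. Its vertex groups are finitely presented and its edge groups are finitely generated.

(2) A point stabilizer has finitely many orbits on the conjugacy class of $r$. So $\langle\!\langle r\rangle\!\rangle$ is finitely generated as a normal subgroup of that stabilizer. ∎

### $Q$-equivalences

Let $Q$ be a finitely presented group. A *power* of $Q$ is a finite direct power.

Suppose that $B$ is finitely generated and that $\alpha,\beta:B\to\Gamma$ agree on a finitely generated normal subgroup $B_0$, where $B/B_0$ is a quotient of a power of $Q$. The quotient map of $\Gamma$ that imposes $\alpha=\beta$ is a *$Q$-collapse*.

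A *fibre datum* is a finitely presented group $P_0$ with commuting, finitely generated normal subgroups $N,N'$ such that:

- $P_0/NN'$ is a quotient of a power of $Q$;
- the map $\theta:P_0\to M:=P_0/N'\times P_0/N$ is bijective on $H_1$ and surjective on $H_2$.

A homomorphism $P\to G$ of finitely presented groups is a *$Q$-equivalence* if it is a composite
$$P\to P*_{P_0}M=\Gamma_0\to\Gamma_1\to\dots\to\Gamma_m\cong G.$$
Here the first map is the pushout of a fibre datum along some homomorphism $P_0\to P$, and the others are $Q$-collapses.

**Lemma 2.2.**

1. *If $Q$ has no nontrivial finite quotient, then a $Q$-equivalence induces an isomorphism of profinite completions.*
2. *If $Q=1$, then a $Q$-equivalence is an isomorphism.*
3. *The set of pairs $(Q,\ \pi:P\to G)$, given by finite presentations and words, for which $\pi$ is a $Q$-equivalence is recursively enumerable.*

*Proof.* We first show that a surjection $\psi:P_0\to\Phi$ with $\psi(NN')=\Phi$ factors through $\theta$. The group $Z=\psi(N)\cap\psi(N')$ is central, and $\Phi/Z\cong\Phi/\psi(N')\times\Phi/\psi(N)$. So $\psi$ modulo $Z$ equals $\bar\psi\theta$ for some $\bar\psi:M\to\Phi/Z$. By universal coefficients, $\theta^*$ is injective on $H^2(-;Z)$ and bijective on $H^1(-;Z)$. The first fact gives a lift $\psi_1:M\to\Phi$ of $\bar\psi$. The second lets us correct it so that $\psi_1\theta=\psi$.

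(1) Let $\alpha,\beta$ be as in a collapse, but with finite target $\Phi$. Then $B$ and $B_0$ have the same image in $\Phi\times\Phi$, so $\alpha=\beta$. Hence homomorphisms to finite groups factor through collapses.

By the first paragraph, every homomorphism from $P_0$ to a finite group factors through $M$. The factorization is unique, by the preceding argument applied to $\theta(NN')\trianglelefteq M$. Thus $\operatorname{Hom}(G,\Phi)\to\operatorname{Hom}(P,\Phi)$ is bijective for every finite $\Phi$.

(2) Collapses are now isomorphisms. Since $P_0=NN'$, the map $\theta$ is onto. The identity of $P_0$ factors through $\theta$, so $\theta$ is also injective.

(3) Replace each $B$ by its image in $\Gamma\times\Gamma$. All the non-homological conditions are then witnessed by finitely many equalities between words in finitely presented groups. The condition on $H_1$ is decidable.

Surjectivity on $H_2$ says that $H_2$ of the presentation complex of $M$ is generated by spherical classes and by classes coming from the presentation complex of $P_0$. Spherical classes can be enumerated, so this also has a finite witness. ∎

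## 3. A right-angled Rips construction

A *label set* in a group is a finite symmetric subset containing $1$. It is *full* if the group is presented by these generators and the relations $ab=c$ that hold among them. Every sufficiently large ball in a finitely presented group is full.

Let $\Lambda=\Lambda_1\times\dots\times\Lambda_n$, with full label sets $S_j\subset\Lambda_j$. Let $T$ be a finite set, and assign to each $t\in T$ a label set $S_t$ contained in one of the $S_j$. Assume that each $S_j$ is assigned to at least two elements of $T$.

A *tile* is a copy of the cube $\{0,1\}^T$, on which $t$ flips the coordinate $x_t$, equipped with labels
$$\lambda_t(x)=\gamma(tx)\gamma(x)^{-1}\in S_t$$
for some function $\gamma$ from the cube to $\Lambda$. There are finitely many tiles. A *rich set* $X$ is a finite disjoint union of tiles that contains at least two copies of each.

Put $X_t=\{x:\lambda_t(x)=1\}$. Let $\operatorname{Sym}_t(X)$ be the group of permutations of $X$ that commute with $t$ and preserve $\lambda_t$. If $x\neq z$ have the same $t$-label, this group contains $(x\ z)(tx\ tz)$ when $z\ne tx$, and $(x\ z)$ when $z=tx$. In particular it is transitive on each level set of $\lambda_t$.

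**Lemma 3.1.** *Let $X$ be rich, $t\neq t'$ and $y\in X$. The stabilizers of $y$ in $\operatorname{Sym}_t(X)$ and $\operatorname{Sym}_{t'}(X)$ generate $\operatorname{Sym}(X\setminus\{y\})$. Hence these two groups generate $\operatorname{Sym}(X)$.*

*Proof.* Call the stabilizers $J_t,J_{t'}$, and let $J$ be the group they generate. Declare two points equivalent if they are equal or their transposition lies in $J$. This is a $J$-invariant equivalence relation.

Choose $z$ in a trivially labelled tile not containing $y$, and let $C$ be its class. Then $tz,t'z\in C$. The stabilizer of $z$ in $J_t$ is transitive on $X_t\setminus\{y,ty,z,tz\}$, a set containing $t'z$. So $C$ contains the $J_t$-invariant set $X_t\setminus\{y,ty\}$, and is therefore $J_t$-invariant. The same holds for $t'$.

Let $x\ne y$. By symmetry assume $x\ne ty$. Then $J_t$ moves $x$ into a tile, not containing $y$, on which $\lambda_{t'}=1$. Thus $x\in C$. ∎

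Let $F=\operatorname{Sym}(X)\times F^*$, where the finite group $F^*$ acts trivially on $X$. Suppose given subgroups $F_t^*$, any two of which generate $F^*$. Put $F_t=\operatorname{Sym}_t(X)\times F^*_t$ and
$$L=\langle F,T\mid [t,t']=1,\ [t,F_t]=1,\ (t^2=1)\rangle .$$
This group acts transitively on $X\times\Lambda$ by
$$f(x,g)=(fx,g),\qquad t(x,g)=(tx,\lambda_t(x)g).$$
The stabilizer $H$ of a point $x_0\in X$ acts on $\{x_0\}\times\Lambda$ through a surjection $H\to\Lambda$, the *holonomy*. Let $N$ be its kernel. Choose $f_x\in F$ with $f_xx_0=x$ and $f_{x_0}=1$.

**Proposition 3.2.** *The group $N$ is generated by $\operatorname{Stab}_F(x_0)$ and the elements $f_{tx}^{-1}tf_x$ with $t\in T$ and $x\in X_t$. In particular it is finitely generated.*

*Proof.* Let $N_0\le N$ be the subgroup they generate. A *frame* is an $F$-equivariant map $s:X\to L/N_0$ such that $s(tx)=ts(x)$ whenever $x\in X_t$. The map $s_0(x)=f_xN_0$ is a frame.

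We claim that for each frame $s$ and each $g\in\bigcup S_j$ there is a unique frame $g\cdot s$ with
$$(g\cdot s)(tx)=t\,s(x)\quad\text{whenever }\lambda_t(x)=g. \tag{3.1}$$
Uniqueness holds because $F$ is transitive, and $1\cdot s=s$.

For $g\ne1$ let $T_g=\{t:g\in S_t\}$, a set with at least two elements. Take the tile with $\gamma=g$ where all coordinates in $T_g$ equal $1$, and $\gamma=1$ elsewhere. Let $y$ be a point of it with $\gamma(y)=g$. For distinct $t,t'\in T_g$,
$$t\,s(ty)=tt'\,s(tt'y)=t'\,s(t'y).$$
This common value is fixed by the stabilizer of $y$ in $F_t$, for each $t\in T_g$. By Lemma 3.1 and the hypothesis on $F^*$, it is fixed by $\operatorname{Stab}_F(y)$. So it is the value at $y$ of an $F$-equivariant map $s'$. Transitivity of $F_t$ on the level sets of $\lambda_t$ gives (3.1) for $s'$.

To see that $s'$ is a frame, fix $t\in T$ and choose $t'\in T_g\setminus\{t\}$. In the tile $\gamma(x)=g^{x_{t'}}$, take $x$ with $x_{t'}=0$. Then
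$$t\,s'(t'x)=tt's(x)=t's(tx)=s'(tt'x).$$
The frame condition thus holds at one point of $X_t$, and hence at all of them. This proves the claim.

Suppose $a,b,ab\in S_j$, and take distinct $t,t'$ with label set $S_j$. Consider the tile in which $\gamma$ equals $1,b,ab,1$ at $(x_t,x_{t'})=00,10,11,01$ respectively. Following the two paths from $00$ to $11$ shows that $a\cdot(b\cdot s)$ and $(ab)\cdot s$ agree at a point, so they are equal. The tile $\gamma=a^{x_t}b^{x_{t'}}$ shows in the same way that labels from different factors act by commuting maps.

Therefore $\Lambda$ acts on the set of frames. By (3.1), the map $(x,g)\mapsto(g\cdot s_0)(x)$ is $L$-equivariant. It sends $(x_0,1)$ to $N_0$, so $N\le N_0$. ∎

## 4. The input groups

An infinite simple group $Q$ of type $F_3$ with $H_2(Q)=0$ is *admissible* if it acts transitively on a set $E=E_1\sqcup E_2\sqcup E_3$, with a base point $p$, so that the following hold.

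- **(A1)** The group $K_0=\operatorname{Stab}(p)$ is finitely presented.
- **(A2)** For $i=1,2,3$ there is a subgroup $K_i\cong Q\times Q$ whose orbits are $E_i$ and $E\setminus E_i$, and whose point stabilizers are finitely generated.
- **(A3)** There are $d_1,d_2,d_3\in Q$ with $d_ip\in E_i$, and with $K_id_k=K_id_l$ whenever $\{i,k,l\}=\{1,2,3\}$.
- **(A4)** The group $K=K_1\cap K_2\cap K_3$ contains a finite set $\mathcal K$ of involutions such that $\langle\mathcal K\rangle$ is cofinite on $E$. Each $k\in\mathcal K$ centralizes a finitely generated subgroup $C_k\le K$ that is cofinite on $E$.

Our examples are twisted Brin–Thompson groups [BZ]. Let $\Theta$ act faithfully on a nonempty countable set $\Sigma$, and put $\mathfrak C=(\{0,1\}^{\mathbb N})^\Sigma$. A *brick* is the subset obtained by prescribing finite prefixes in finitely many coordinates. A *twist* between bricks deletes the first family of prefixes, permutes the coordinates by an element of $\Theta$, and inserts the second family.

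The group $\Sigma V_\Theta$ consists of the homeomorphisms of $\mathfrak C$ that are piecewise twists. It contains $\Theta$. When $|\Sigma|=1$ it is Thompson's group $V$. We use three known results.

- $\Sigma V_\Theta$ is simple [BZ, Theorem 3.4] and acyclic [PW]. For $V$, acyclicity is due to [SW].
- If $\Theta$ has finitely many orbits on subsets of each finite size, and $\Theta$ and all stabilizers of finite sets have type $F_\infty$, then $\Sigma V_\Theta$ has type $F_\infty$ [BZ, Theorem D].
- **(BH)** Every finitely generated group with solvable word problem embeds in a group $\Theta$ of type $F_\infty$ that acts faithfully and highly transitively on a countably infinite set, with all stabilizers of finite sets of type $F_\infty$ [OAI, §§1 and 4].

**Proposition 4.1.** *The group $V$ is admissible. So is $\Sigma V_\Theta$ for any action as in* (BH).

*Proof.* Let $Q$ be the group in question, $p$ the all-zero point, and $E=Qp$. A nonempty clopen set is a disjoint union of $n$ bricks for every large $n$. So any two nonempty clopen sets are related by a piecewise twist. In particular, the subgroup $Q(Y)$ supported on a nonempty clopen set $Y$ is isomorphic to $Q$. It is transitive on $E\cap Y$, with stabilizers isomorphic to $K_0$.

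Partition $\mathfrak C$ into nonempty clopen sets $A_1,A_2,A_3$. Put $E_i=E\cap A_i$ and $K_i=Q(A_i)\times Q(\mathfrak C\setminus A_i)$. Then (A2) follows from (A1).

For (A3), partition $\mathfrak C$ into nonempty clopen sets $B_0,\dots,B_3$ with $p\in B_0$. Let $d_i$ carry $B_0\cup B_i$ onto $A_i$, and $B_k$ onto $A_k$ for $k\neq 0,i$.

For (A4), identify each $A_i$ with $\mathfrak C$. The diagonal copy of $Q$ in $K$ has three orbits on $E$. An involution of this copy that swaps the two halves of $\mathfrak C$ centralizes a further diagonal copy of $Q$, which has six orbits. By simplicity and finite generation, finitely many conjugates of the involution generate the first diagonal copy.

It remains to prove (A1).

*Two presentation facts.* Let $Y_1,\dots,Y_r$, with $r=2$ or $3$, be disjoint nonempty clopen subsets of a clopen set $Y$ that do not cover $Y$. Form a complex whose vertices of type $i$ are the non-surjective piecewise twist embeddings $Y_i\to Y$. Vertices of distinct types span a simplex if their images are disjoint and do not cover $Y$. The group $Q(Y)$ acts with one top-dimensional simplex as a strict fundamental domain. Replacing a vertex by one of the same type with smaller image, which we call *shrinking*, can only enlarge its link.

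For $r=2$ the complex is connected. Indeed, a vertex has a common neighbour with each of its shrinkings, and two sufficiently shrunk vertices of one type have a common neighbour.

For $r=3$ the vertex links are therefore connected, and so is the complex. An edge loop can be homotoped off the vertices of type 3. It can then be homotoped so that the images of all its vertices miss one point, by shrinking them one at a time. A vertex of type 3 now cones it off. So the complex is simply connected.

By [BrH, II.12.21] we obtain:

- (i) $Q(Y'\cup Y'')=\langle Q(Y'),Q(Y'')\rangle$ for clopen sets with $Y'\cap Y''\neq\emptyset$.
- (ii) For $r=3$, the group $Q(Y)$ is the colimit of the groups $Q(Y\setminus Y_i)$, amalgamated along the groups $Q(Y\setminus(Y_i\cup Y_k))$.

*The structure of $K_0$.* For $s\in\Sigma$ let $z_s$ act on coordinate $s$ by
$$0w\mapsto00w,\qquad 10w\mapsto01w,\qquad 11w\mapsto1w.$$
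The $z_s$ and $\Theta$ generate $J=\mathbb Z^{(\Sigma)}\rtimes\Theta$. This group is finitely presented by [Co], since $\Theta$ is finitely presented, with finitely generated point stabilizers and finitely many orbits on pairs. Each element of $K_0$ agrees near $p$ with a unique element of $J$. So $K_0=K^\circ\rtimes J$, where $K^\circ$ consists of the elements that are trivial near $p$.

Let $D_s$ be the set of points whose coordinate $s$ begins with $1$, and call the sets $z_s^nD_s$ ($n\in\mathbb Z$) *half-spaces*. They increase with $n$. The group $K^\circ$ is the union of the groups $Q(Y)$, where $Y$ ranges over finite unions of half-spaces in distinct coordinates.

By (i), the groups $Q(D)$, for $D$ a half-space, generate $K^\circ$. We claim that the relations holding in the groups $Q(D\cup D')$ suffice to present it. It is enough to prove the corresponding statement for $Q(Y)$, where $Y=D^1\cup\dots\cup D^n$ with the $D^i$ in distinct coordinates. This is clear for $n\le2$.

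For $n\ge3$, apply (ii) with $Y_i=D^i\setminus\bigcup_{k\ne i}D^k$ for $i=1,2,3$. By induction each $Q(Y\setminus Y_i)$ maps to the group with the proposed presentation. These maps agree on the edge groups. For example, by (i) the group $Q(Y\setminus(Y_1\cup Y_2))$ is generated by $Q(D^1\cap D^2)$ and $Q(D^3),\dots,Q(D^n)$. The resulting map on $Q(Y)$ is inverse to the natural one, which proves the claim.

Now $J$ is transitive on half-spaces, and on pairs of half-spaces in distinct coordinates. The stabilizer $\mathbb Z^{(\Sigma\setminus s)}\rtimes\Theta_s$ of $D_s$ is finitely generated. Hence $K_0$ is obtained from $J*Q(D_s)$ by imposing finitely many relations. They express the action of this stabilizer on $Q(D_s)$, the inclusion $Q(D_s)\le Q(z_sD_s)$, and, if $|\Sigma|>1$, a presentation of one group $Q(D_s\cup D_{s'})\cong Q$. ∎

## 5. The construction

Fix an admissible group $Q$. Sections 5 and 6 prove the following.

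**Theorem 5.1.** *There is a group $G=W\rtimes F$ of the form* (2.1), *acting transitively on an infinite set $\Omega$, such that:*

1. *the standard generators of $W$ act as fixed-point-free involutions;*
2. *a point stabilizer $P$ is finitely presented;*
3. *the inclusion $P\to G$ is a $Q$-equivalence.*

### Two commuting Rips groups

Choose generating label sets $S(C_k)$. Next choose full label sets $S(K_0),\dots,S(K_3)$, the last three containing every $S(C_k)$. Finally choose a full label set $S(Q)$ containing all of these.

Apply §3 to $\Lambda=Q^4$, with $T$ consisting of:

- in each coordinate $1,\dots,4$, a *$Q$-pair*: two generators with label set $S(Q)$;
- in each of coordinates $3,4$, a *$K_0$-pair*: two generators with label set $S(K_0)$;
- in each of coordinates $1,2$, one generator with label set $S(C_k)$ for each $k\in\mathcal K$.

For $j\in\{1,2\}$ and $i\in\{1,2,3\}$, modify this system by replacing $Q$ and $S(Q)$ in coordinate $j$ with $K_i$ and $S(K_i)$. Let $Z_{ji}$ be a rich set for the modified system.

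Let $X$ be the disjoint union of a rich set for the original system and two copies of each $Z_{ji}$. Let $\iota_{ji}\in\operatorname{Alt}(X)$ swap the two copies of $Z_{ji}$. It lies in every $\operatorname{Sym}_t(X)$.

Let $L$ be the group of §3 for this $X$, with $F^*=1$. It acts on
$$\Omega=X\times X\times Q^4=\{(x,x',q)\}$$
as follows. The group $\operatorname{Sym}(X)$ acts on $x$. If $\lambda_t(x)=(g_1,\dots,g_4)$, then
$$t(x,x',q)=\bigl(tx,\ x',\ (g_1q_1,\ g_2q_2,\ q_3g_3^{-1},\ q_4g_4^{-1})\bigr).$$

The *mirror* is the involution
$$(x,x',q_1,q_2,q_3,q_4)\mapsto(x',x,q_3,q_4,q_1,q_2).$$
Let $R=\langle\operatorname{Sym}(X)',T'\rangle$ be a copy of $L$ acting by the mirror action. The actions of $L$ and $R$ commute. From now on "coordinate $j$" refers to $q_j$. Thus the $K_0$-pairs of $T'$ multiply coordinates $1,2$ on the right.

Write $y=(x,x')$, $y_0=(x_0,x_0)$ and $\omega_0=(y_0,1)$. In $L\times R$, let $M=H\times H'$ be the stabilizer of $y_0$ and let $P_0$ be the stabilizer of $\omega_0$. Then $P_0$ is a fibre product of $H$ and $H'$ over $Q^4$. It contains the holonomy kernels $N,N'$.

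**Lemma 5.2.** *The triple $(P_0,N,N')$ is a fibre datum, with $\theta$ the inclusion $P_0\le M$.*

*Proof.* The asymmetric 1-2-3 theorem [BHMS] concerns a fibre product of two finitely presented groups over a common quotient of type $F_3$. It says that the fibre product is finitely presented if one of the two kernels is finitely generated. By Proposition 3.2 it applies to $P_0$. Only the homological conditions remain.

Invert coordinates $3,4$, so that $H$ acts on $\Lambda=Q^4$ on the left and $H'$ on the right. Let $I$ be the augmentation ideal of $\mathbb Z\Lambda$. Since $H_*(P_0)=H_*(M;\mathbb Z\Lambda)$, it suffices to prove $H_0(M;I)=H_1(M;I)=0$.

We have $H_0(H;I)=I/I^2=0$. Hence $H_0(M;I)=0$ and $H_1(M;I)=H_0(H';H_1(H;I))$. Also $H_1(\Lambda;I)=H_2(\Lambda)=0$, so $H_1(H;I)$ is a quotient of $H_1(N)\otimes_\Lambda I$. The $H'$-coinvariants of this module vanish, again because $I=I^2$. ∎

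For $j\in\{1,2\}$ we need two further subgroups. The first is
$$L_{ji}=\langle T,\Phi_{ji}\rangle,\qquad\text{where }\ \Phi_{ji}=\operatorname{Sym}(Z_{ji})\times\operatorname{Sym}(\operatorname{Fix}\iota_{ji})$$
and the first factor acts diagonally on the two copies of $Z_{ji}$. The second is $R_j$, generated by $\operatorname{Sym}(X)'$ and all of $T'$ except the $Q$-pair in coordinate $j$.

Apply Proposition 3.2 to each orbit of these groups in $X$. For $L_{ji}$, the factor of $\Phi_{ji}$ that acts trivially on the orbit plays the role of $F^*$, as Lemma 3.1 permits. All holonomy kernels are therefore finitely generated. The holonomy groups are products, equal to $Q$ in the coordinates other than $j$. In coordinate $j$ they are:

- $K_i$ for $L_{ji}$ at points moved by $\iota_{ji}$;
- $Q$ for $L_{ji}$ at points fixed by $\iota_{ji}$;
- $K_0$ for $R_j$.

By (A1) and (A2),
$$L_{ji}\times R_j\ \text{ acts on }\Omega\text{ with type }F_1. \tag{5.1}$$

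### Gates and the group $G$

For $j\in\{1,2\}$ and $\sigma\in\operatorname{Alt}(X)$, the *gate* $\sigma^{ji}$ is the following permutation of $\Omega$. If $q_jp\in E_i$, the gate is *on* and applies $\sigma$ to $x$. Otherwise it is *off* and does nothing.

For fixed $j$ the gates generate a group $\mathcal A_j\cong\operatorname{Alt}(X)^3$. This contains $\operatorname{Alt}(X)\le \operatorname{Sym}(X)$ as its diagonal.

Put $h_{ji}=(\iota_{ji})^{ji}$. It commutes with $R_j$, because $K_0$ fixes $p$. It commutes with $L_{ji}$, because on the support of $\iota_{ji}$ all labels in coordinate $j$ preserve $E_i$.

Let $F^L$ be the finite permutation group generated by $\operatorname{Sym}(X)$ and the six $h_{ji}$. It contains $\mathcal A_1$ and $\mathcal A_2$. Mirroring gives $F^R$, and gives $h_{ji}$ and $\mathcal A_j$ for $j=3,4$. Put $F=F^L\times F^R$.

Finally, for $j\in\{1,2\}$ and $k\in\mathcal K$, let $u_{jk}$ multiply $q_j$ on the left by $k$. Let $U$ be the set of these elements, and $U'$ its mirror.

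Define $G$ to be generated by the group $F$ and the symbols $v\in T\cup T'\cup U\cup U'$, subject to $(v^2=1)$ and the following relations together with their mirrors:

- **(G1)** the defining relations of $L\times R$;
- **(G2)** for $j\in\{1,2\}$, the element $h_{ji}$ commutes with $T$ and with $R_j$;
- **(G3)** $u_{jk}$ commutes with $F$, with $T'$, with the elements of $T$ in coordinates other than $j$, and with the generator in $T$ for $C_k$ in coordinate $j$.

This presentation has the form (2.1), and its relations hold on $\Omega$. Part (1) of Theorem 5.1 is clear. Let $P=\operatorname{Stab}_G(\omega_0)$.

### Proof of Theorem 5.1(2)

The group $L\times R$ acts with type $F_2$. We build $G$ from it using Lemma 2.1.

First adjoin each $u\in U$ as a stable letter commuting with $R$, which acts with type $F_1$. Then impose $(u^2=1)$ and the commutations of $u$ with $\operatorname{Sym}(X)$ and with the specified elements of $T$. These relators are centralized by $R$. Do the same for $U'$.

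Next use (5.1) to adjoin each $h_{ji}$ as a stable letter commuting with $L_{ji}\times R_j$. Do the same for the mirrors.

Finally impose the relators in the following table and their mirrors, row by row. Here $j\in\{1,2\}$ and $l\in\{3,4\}$.

| Relator | Centralized by |
|---|---|
| $[h_{ji},u]$, $u\in U$ | $R_j$, $\Phi_{ji}$, and the elements of $T$ that commute with $u$ |
| $[h_{ji},u']$, $u'\in U'$ | $L_{ji}$, $\operatorname{Sym}(X)'$, and the $K_0$-pairs of $T'$ |
| the relators of a finite presentation of $F^L$ on $\operatorname{Sym}(X)$ and the $h_{ji}$ | $U$, $\operatorname{Sym}(X)'$, and $T'$ without its $Q$-pairs in coordinates $1,2$ |
| $[h_{ji},h_{lm}]$ | $\Phi_{ji}$, the mirror of $\Phi_{l-2,m}$, $T$ without its $Q$-pair in coordinate $l$, and $T'$ without its $Q$-pair in coordinate $j$ |

Each group in the right column is cofinite. To see this, fix $y$. After applying a labelled generator, we can use the listed symmetric groups to return to $y$. In each coordinate separately we thereby realize one of two things:

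- all multiplications on one side; or
- right multiplication by $K_0$, together with left multiplication by one of $C_k$, $K_i$ or, using $U$, $\langle\mathcal K\rangle$.

By (A2) and (A4) there are finitely many orbits. So Lemma 2.1(2) applies at every step. The resulting group is $G$. ∎

## 6. Proof of Theorem 5.1(3)

Let $\Gamma=P*_{P_0}M$, with its natural map $\pi:\Gamma\to G$. We perform finitely many $Q$-collapses, keeping the name $\Gamma$, until $\pi$ is an isomorphism. The map $\pi$ descends through every collapse, by Lemma 2.2 and the residual finiteness of $G$.

Choose $f_y\in\operatorname{Sym}(X)\times\operatorname{Sym}(X)'$ with $f_yy_0=y$, and $m_q\in M$ with $m_q\omega_0=(y_0,q)$. Take $f_{y_0}=m_1=1$. If $g(y,q)=(\tilde y,\tilde q)$, put
$$c(g,(y,q))=m_{\tilde q}\cdot\bigl(m_{\tilde q}^{-1}f_{\tilde y}^{-1}\,g\,f_ym_q\bigr)\cdot m_q^{-1}\in\Gamma,$$
where the middle factor is read in $P$. This is a cocycle:
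$$c(gg',\omega)=c(g,g'\omega)\,c(g',\omega).$$
For $g\in L\times R$ its value is $f_{\tilde y}^{-1}gf_y\in M$. Consequently
$$c(g,\cdot)\text{ is independent of }q\text{ for }g\in L\times R,\qquad c(g,\omega_0)=g\text{ for }g\in P\cup M. \tag{6.1}$$

A *gauge change* replaces $c(g,\omega)$ by $b(g\omega)^{-1}c(g,\omega)b(\omega)$, where $b:\Omega\to\Gamma$ depends only on $y$ and $b(y_0)=1$. It preserves (6.1) and every statement of independence from $q$. Our aim is to make $c(g,\omega)$ independent of $\omega$.

### Step 1. Collapses

Suppose $g$ commutes with a finitely generated subgroup $B$ of $L$ or $R$ that fixes the $y$-coordinates of $\omega$ and $g\omega$. By (6.1), the maps
$$\alpha(a)=c(g,\omega)c(a,\omega)c(g,\omega)^{-1},\qquad \beta(a)=c(a,g\omega)$$
are homomorphisms on $B$. The cocycle identity gives
$$c(g,a\omega)=\beta(a)\alpha(a)^{-1}c(g,\omega).$$
So $\alpha$ and $\beta$ agree on the holonomy kernel of $B$ at $\omega$. Suppose this kernel is finitely generated and the holonomy group is a power of $Q$. Then one $Q$-collapse makes $c(g,\cdot)$ constant on $B\omega$.

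For every $y=(x,x')$, apply this in the following cases and their mirrors:

- $g\in U$, $\ B=\operatorname{Stab}_R(x')$, $\ \omega=(y,1)$;
- $g=h_{ji}$, $\ B=\operatorname{Stab}_{L_{ji}}(x)$, $\ \omega=(y,q)$ with $q\in\{d_1,d_2,d_3\}^4$.

Now $c(u,\cdot)$ is independent of $q$ for $u\in U\cup U'$.

Put $\mathcal D=Kd_1\cup Kd_2\cup Kd_3$ and $\Omega_0=X\times X\times\mathcal D^4$. This set is invariant under $F$, $U$ and $U'$. For a gate $\sigma^{ji}$, write $\sigma y$ for the result of applying $\sigma$ to the relevant entry of $y$. We claim:

> **(6.2)** On $\Omega_0$, the value $c(\sigma^{ji},(y,q))$ depends only on $y$ and on whether the gate is on. If $\sigma y=y$, it depends only on $y$.

For $h_{ji}$ this follows from the list of holonomy groups in §5 and from (A3). By (6.1) it holds for the conjugates of $h_{ji}$ by the symmetric group. The conjugates of $\iota_{ji}$ generate $\operatorname{Alt}(X)$, and those fixing $x$ generate $\operatorname{Alt}(X\setminus\{x\})$. The cocycle identity now gives (6.2).

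In Steps 2 and 3 we work on $\Omega_0$.

### Step 2. Untwisting $\mathcal A_1$

Let $\rho_y(\sigma^{1i})$ be the value of $c(\sigma^{1i},(y,q))$ when the gate is off. This defines a homomorphism on each of the three factors of $\mathcal A_1$. Any two factors are simultaneously off for some $q$, so their images commute. We obtain a homomorphism $\rho_y:\mathcal A_1\to\Gamma$. By (6.2),
$$c(g,(y,q))=\rho_y(g)\quad\text{whenever }g\in\mathcal A_1\text{ fixes }(y,q). \tag{6.3}$$

For diagonal $\sigma\in\operatorname{Alt}(X)$, write $c(\sigma,y)$ for the value of $c$, which is independent of $q$. Evaluating where a given gate is off yields
$$c(\sigma,y)\,\rho_y(g)=\rho_{\sigma y}(\sigma g\sigma^{-1})\,c(\sigma,y)\qquad(g\in\mathcal A_1). \tag{6.4}$$

For each $z=(x_0,x')$, put $b(\sigma z)=c(\sigma,z)\rho_z(\sigma)^{-1}$. This is well defined by (6.3). After this gauge change we have $c(\sigma,z)=\rho_z(\sigma)$. Hence $c(\sigma,y)=\rho_z(\sigma)$ for every $y=(x,x')$, and (6.4) gives $\rho_y=\rho_z$.

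Given a point of $\Omega_0$, every element of $\mathcal A_1$ is a diagonal element times an element fixing that point. Therefore
$$c(g,(x,x',q))=\rho_{(x_0,x')}(g)\qquad(g\in\mathcal A_1). \tag{6.5}$$

### Step 3. Untwisting $F$

We use the following principle.

> **(∗)** Suppose $c$ is independent of $q$ on $\mathcal A_j\times\Omega_0$. Let $g=\sigma^{ji}$ and $w\in G$ satisfy $wgw^{-1}\in\mathcal A_j$. Fix $y$ and the coordinates other than $q_j$, and let $q_j$ vary in $\mathcal D$. Suppose that $w(y,q)$ stays in $\Omega_0$ with constant $y$-coordinate, and that $c(w,(y,q))$ and $c(w,(\sigma y,q))$ do not vary. Then these two values are equal.

Indeed, for $\omega=(y,q)$ we have
$$c(w,g\omega)=c(wgw^{-1},w\omega)\,c(w,\omega)\,c(g,\omega)^{-1}.$$
The right side does not vary. Compare the left side when the gate is on and when it is off.

By (6.5) and (∗), the function $c(w,\cdot)$ is independent of $x$ for $w\in F^R$. Now perform the mirror of Step 2, for $\mathcal A_3$. Its gauge function depends only on $x'$, so the independence statements already obtained are preserved. Thus $c(g,\cdot)$ is constant for $g\in\mathcal A_3$.

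By (∗) with $j=3$, the function $c(w,\cdot)$ is independent of $x'$ for $w\in F^L$. So it is constant for $w\in\mathcal A_1$. By (∗) with $j=1$, it is also constant for $w\in\operatorname{Sym}(X)$.

Next let $\sigma$ be a fixed-point-free involution of $X$. It is even because $4$ divides $|X|$, and its centralizer in $\operatorname{Alt}(X)$ is transitive. So (∗) with $j=1$ shows that $c(\sigma^{2i},\cdot)$ is independent of $x$. These involutions generate $\operatorname{Alt}(X)$. Hence $c(\tau^{2i},\cdot)$ is independent of $y$ for every $\tau\in\operatorname{Alt}(X)$.

If $\tau$ has a fixed point, (6.2) then shows that $c(\tau^{2i},\cdot)$ is constant. Such $\tau$ also generate $\operatorname{Alt}(X)$. Together with the mirror argument, this proves that $c(g,\cdot)$ has a constant value $\varphi(g)$ on $\Omega_0$ for every $g\in F$.

### Step 4. A homomorphism $\varphi:G\to\Gamma$

Each $u\in U\cup U'$ commutes with $F$. By (∗) and Step 1, the function $c(u,\cdot)$ has a constant value $\varphi(u)$ on all of $\Omega$.

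Let $t\in T$, and consider $c(t,\cdot)$ on $X_t\times X\times Q^4$, where $t$ does not change $q$. The element $t$ commutes with all of $\mathcal A_3$ or with all of $\mathcal A_4$. So (∗) gives independence of $x'$.

Let $x,\tilde x\in X_t$ with $\tilde x\notin\{x,tx\}$, and let $z$ lie in a trivially labelled tile of $Z_{11}$. Some $f\in\operatorname{Sym}_t(X)$ sends $(z,\iota_{11}z)$ to $(x,\tilde x)$. The gate $fh_{11}f^{-1}$ commutes with $t$ and, when on, sends $x$ to $\tilde x$. By (∗), the function $c(t,\cdot)$ has a constant value $\varphi(t)$ on $X_t\times X\times Q^4$. Define $\varphi$ on $T'$ in the same way.

These values satisfy the defining relations of $G$. To check this, evaluate $c$ along a relator, starting at a point of $\Omega_0$ with $x$ and $x'$ in trivially labelled tiles. Only the constant values above occur, because the elements of $F\cup U\cup U'$ required to commute with $t$ preserve the condition $x\in X_t$. So $\varphi$ is a homomorphism $G\to\Gamma$.

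### Step 5. The last collapse

Evaluate $c$ at $\omega_0$ on the generators of $N$ and $N'$ given by Proposition 3.2. By (6.1), the map $\varphi$ agrees on $N\times N'$ with the natural map $M\to\Gamma$. Since $M/(N\times N')\cong Q^8$, one more $Q$-collapse makes the two maps agree on $M$.

Given $y$, every $g\in L\times R$ has the form $f_{gy}\,m\,f_y^{-1}$ with $m\in M$. Therefore $c(g,\cdot)=\varphi(g)$ on all of $\Omega$, for every $g\in L\times R$.

By (A2), every orbit of $L_{ji}\times R_j$ meets $\Omega_0$. For $a$ in this group and $\omega\in\Omega_0$,
$$c(h_{ji},a\omega)=\varphi(a)\varphi(h_{ji})\varphi(a)^{-1}=\varphi(h_{ji}).$$
The same holds for the mirrors. Thus $c(g,\omega)=\varphi(g)$ for all $g$ and $\omega$. By (6.1), the map $\varphi\pi$ is the identity on the images of $P$ and $M$, which generate $\Gamma$. So $\pi$ is injective.

The image of $\pi$ is $\langle P,M\rangle$. It determines a $G$-invariant partition of $\Omega=G/P$ in which each fibre $\{y\}\times Q^4$ lies in a single block. A gate $\sigma^{ji}$ fixes one point of the fibre over $y$ and moves another into the fibre over $\sigma y$. So there is only one block, and $\pi$ is onto. ∎

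## 7. Proofs of Theorems A and B

Take $G=W\rtimes F$ and $P$ from Theorem 5.1, and put $P^\circ=P\cap W$. This group is finitely presented and has infinite index in $W$. By Lemma 2.2(1), the inclusion induces $\widehat P\cong\widehat G$. Passing to subgroups of finite index gives $PW=G$ and $\widehat{P^\circ}\cong\widehat W$.

**Lemma 7.1.** *In the Coxeter case $P^\circ$ is not a Coxeter group. In the Artin case it is not a RAAG.*

*Proof.* In the Coxeter case, suppose $P^\circ$ is a Coxeter group. Its torsion has exponent 2, so it is a RACG. Every finite subgroup of the profinite completion of a RACG is conjugate into the RACG [CHMV, §3.2]. Hence a standard generator $s$ of $W$ is conjugate in $\widehat W$ to an involution $r\in P^\circ$.

Involutions of a RACG with the same image in the abelianization are conjugate [CEPR, §2]. So $r$ is conjugate to $s$ in $W$. This is impossible, because $r$ fixes $\omega_0$ and $s$ has no fixed point.

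In the Artin case, let $d$ be the dimension of the Salvetti complex of $W$. The cover corresponding to $P^\circ$ is aspherical and $d$-dimensional, and its vertex set is $\Omega$. A subgroup $\mathbb Z^d$ generated by standard generators has finite orbits on $\Omega$, since these generators act as commuting involutions. So the cover contains infinitely many disjoint closed $d$-tori as subcomplexes. Thus $H_d(P^\circ)$ has infinite rank, which is impossible for a RAAG. ∎

**Proof of Theorem B.** Take $Q=V$. ∎

**Proof of Theorem A.** Boone and Rogers [BR] proved that no partial algorithm solves the word problem uniformly for all finite presentations of groups with solvable word problem. We construct such an algorithm from a hypothetical recognition algorithm $\mathcal R$. We assume only that $\mathcal R$ halts correctly when it is given a finite presentation and an embedding in a RACG. The embedding supplies a solution to the word problem.

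Let $\Pi$ be a finitely presented group with solvable word problem, and let $w$ be a word in its generators. A *certificate* consists of:

- a finitely presented group $Q$ and a homomorphism $\Pi\to Q$ such that the image of $w$ normally generates $Q$;
- a group $G=W\rtimes F$ of the form (2.1) and a $Q$-equivalence $\pi:P\to G$.

Here $Q$ is not required to be admissible. By Lemma 2.2(3), certificates can be enumerated. From each one, Reidemeister–Schreier rewriting computes a presentation of $P^\circ=\pi^{-1}(W)$ and the homomorphism $P^\circ\to W$. Run $\mathcal R$ on all these inputs in parallel.

If $w=1$ in $\Pi$, then $Q=1$ in every certificate. By Lemma 2.2(2), every map $P^\circ\to W$ is an isomorphism. So every input is legitimate, and $\mathcal R$ never answers "no".

If $w\ne1$, then (BH) and Proposition 4.1 embed $\Pi$ in an admissible group $Q$. This group is simple, so $w$ normally generates it. Theorem 5.1 and Lemma 7.1 give a certificate for which $P^\circ\to W$ is injective and $P^\circ$ is not a RACG. On this input $\mathcal R$ answers "no".

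Thus $w\neq1$ if and only if some run answers "no". Enumerating the consequences of the relations of $\Pi$ at the same time decides whether $w=1$. This contradicts [BR]. The Artin case is identical. ∎

## 8. Proof of Theorem C

We use three known facts.

- Finite systems of equations with constants over a RACG are decidable [DL].
- RACGs are residually finite 2-groups, and hence residually nilpotent [Gr].
- A subgroup of a Coxeter group generated by reflections is a Coxeter group. It acts simply transitively on the chambers cut out by its walls [De, Dy].

If $\Gamma^{\rm ab}$ is not of the form $(\mathbb Z/2)^n$, answer "no". Otherwise use the word problem to find one involution above each element of the given subset of $\Gamma^{\rm ab}$.

Consider every tuple $(r_1,\dots,r_n)$ of these involutions that maps to a basis of $\Gamma^{\rm ab}$, and every RACG $W$ on generators $s_1,\dots,s_n$. The existence of a homomorphism $f:\Gamma\to W$ with each $f(r_i)$ conjugate to $s_i$ is a system of equations over $W$. Decide it, and if it is solvable find one such $f$. This produces a finite list of homomorphisms.

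**Claim.** *The group $\Gamma$ is a RACG if and only if some $f$ on the list is injective.*

Suppose $\Gamma=W$. For each $i$, the chosen involution above the image of $s_i$ is conjugate to $s_i$ [CEPR, §2]. So the corresponding system is solvable, and the list contains an endomorphism $f$ that induces the identity on $W^{\rm ab}$. Then $f$ is surjective, hence bijective, on each of the finite nilpotent groups $W/\gamma_m(W)$. By residual nilpotence, $f$ is injective.

Conversely, suppose $f$ is injective, and regard $\Gamma$ as a subgroup of $W$. Let $\Gamma_r$ be generated by the reflections of $W$ that lie in $\Gamma$. Then $\Gamma=\Gamma_r\rtimes C$, where $C$ is the stabilizer of a chamber of $\Gamma_r$. Since $\Gamma_r$ contains every $r_i$, the group $C$ is perfect. It is also residually nilpotent, so it is trivial. Thus $\Gamma$ is a finitely generated Coxeter group whose torsion has exponent 2, that is, a RACG. This proves the claim.

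Now run two searches in parallel. One looks for an isomorphism from $\Gamma$ to a RACG. The other uses the word problem to look for a nontrivial element in the kernel of each listed $f$. By the claim, exactly one search terminates. ∎
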